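\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\BA}{\mathsf{BA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sN}{{}^{*}\mathbb{N}}
\newcommand{\band}{\mathbin{\&}}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\Pow}{\mathit{Pow}}
\newcommand{\Cnt}{\mathit{Cnt}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Inv}{\mathit{Inv}}

\begin{document}
\title{Speedups of Every Finite Height for B\"uchi Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider B\"uchi arithmetic, presented as the theory of the natural numbers with addition and bitwise conjunction. Let $\BA_k$ consist of basic axioms for addition, four recursion equations for conjunction, and induction for $\Sigma_k$ formulas. The systems $\BA_k$ with $k\ge1$ all axiomatize the same complete theory. We show that, for all $k>l\ge1$, the speedup of $\BA_k$ over $\BA_l$ is exactly a tower of $k-l$ exponentials. Thus every finite height occurs as the exact rate of speedup between two natural axiomatizations of one classical theory. The lower bound persists when all true $\Sigma_{l+2}$ sentences are added to $\BA_l$. As a consequence, full induction has a hyper-exponential speedup over every axiomatization of bounded quantifier complexity.
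\end{abstract}

\maketitle

\section{Introduction}
A sentence provable in two theories may have a much shorter proof in one of them. This was first noticed by G\"odel \cite{Goe36}; see \cite{Pud98} for a survey. For conservative pairs of arithmetical theories, Ko{\l}odziejczyk, Wong and Yokoyama \cite{KWY} record an empirical rule: the prominent examples follow one of two patterns. In the first, proofs can be translated at polynomial cost, as from $\mathsf{WKL}_0$ to $\mathsf{RCA}_0$ \cite{Avi96}. In the second, the speedup is a tower of exponentials of unbounded height, as for $\mathsf{ACA}_0$ over $\mathsf{PA}$. Recent results continue to fit this rule \cite{KS26}. Intermediate rates can be manufactured by padding axioms, so the question is which of them occur between axiom systems that were not designed for the purpose.

Daoud and Pakhomov \cite{DP26} looked for towers of finite height among complete decidable theories. They proved that induction in Presburger arithmetic, and the least upper bound schema in real closed fields, give at least double exponential speedups over the usual explicit axioms. They bounded the first of these speedups by a triple exponential, and they asked for exact rates in other theories of this kind.

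In this paper we show that every finite height occurs, with matching bounds, in the ordinary induction hierarchy of a single theory. The theory is B\"uchi arithmetic \cite{Bue60,BHMV94}, which we take in the form $\mathrm{Th}(\N;0,1,+,\band)$, where $\band$ is the bitwise conjunction of binary expansions. Our base theory $\BA^-$ consists of finitely many basic properties of addition and the equations
\[(2x+i)\band(2y+j)=2(x\band y)+ij\qquad(i,j\in\{0,1\}).\]
Adding induction for $\Sigma_k$ formulas gives $\BA_k$, and adding full induction gives $\BA$. Unlike the corresponding hierarchy for $\mathsf{PA}$, this one collapses: $\BA_1$ is already complete (Corollary~\ref{cor:complete}).

Our central result is that each step of the collapse costs exactly one exponential. Write $\exp_j$ for the $j$-th iterate of $x\mapsto2^x$. There is an absolute constant $C$ such that, for all $k>l\ge1$, the speedup of $\BA_k$ over $\BA_l$ lies between
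\[\exp_{k-l}\Big(\frac{x}{C\log x}\Big)\qquad\text{and}\qquad\exp_{k-l}(Cx)\]
(Theorems~\ref{thm:speedup} and~\ref{thm:upper}). The lower bound remains valid if $\BA_l$ is supplied with all true $\Sigma_{l+2}$ sentences as additional axioms. Hence $\BA$ has a hyper-exponential speedup over \emph{every} axiomatization of B\"uchi arithmetic by sentences of bounded quantifier complexity (Theorem~\ref{thm:full}).

Several of our ingredients are known. Proving completeness by formalizing automata constructions is a classical method for monadic theories of successor \cite{Sie70}. Kovalyov \cite{Kov26} recently used it to axiomatize B\"uchi arithmetic, in a different signature, by bounded comprehension or by induction on powers of the base. Nonstandard models of the weak monadic theory were studied by Kern \cite{Ker16}. Starchak \cite{Sta23} showed that all relations recognized by automata are existentially definable from $+$ and $\band$. The use of nested counters to gain exponentials from quantifier alternations comes from the work of Meyer, Stockmeyer and Robertson on decision complexity \cite{Mey75,Sto74,Rob74}. Bounds on decision complexity apply to all the $\BA_k$ alike, so they do not by themselves separate these systems.

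For the lower bound we adopt the strategy of \cite{DP26}: we find a model that satisfies all short axioms but lacks one large prime $p$. Our model consists of the nonstandard numbers whose binary expansions are piecewise periodic, with periods not divisible by $p$. The main point is that it satisfies induction for every predicate recognized by a \emph{nondeterministic} automaton with fewer than $p/2$ states. Determinizing the automaton would lose exactly the exponential that we want to detect. On the other hand, a short $\Sigma_k$ formula describes a counter modulo $p$ for $p$ as large as $\exp_k(n)/2$, and induction fails for this formula. For the upper bound we show that $\BA_1$ can complement an existential formula at the cost of a single exponential, in the size of the proof as well as of the formula.

\section{Preliminaries}
\subsection{Conventions}\label{sec:conventions}
We put $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$ and $\exp^*(x)=\exp_{\lfloor x\rfloor}(1)$. An induction on $j$ gives
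\begin{equation}\label{eq:exp}
\exp_j(x+3)\ge8\exp_j(x)\qquad(j\ge1,\ x\ge0).
\end{equation}

\smallskip\noindent\emph{Sizes and proofs.} We follow \cite{DP26}. The size of a formula or proof is its length as a string, with the indices of variables written in binary. Proofs are sequences of formulas in a fixed Hilbert-style calculus with equality. The connectives are $\neg,\wedge,\vee,\to$, and $\leftrightarrow$ is an abbreviation. The lower bounds use only that the calculus is sound and that a proof contains the axioms it uses.

\smallskip\noindent\emph{Formula classes.} A formula is $\Sigma_k$ if it is prenex with $k$ alternating blocks of quantifiers, the first of them existential. Blocks may be empty. The class $\Pi_k$ is defined dually, and $\Sigma_0=\Pi_0$ is the class of quantifier-free formulas. Conversion to prenex form and replacement of equivalents have proofs of polynomial size, and we perform them tacitly.

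\smallskip\noindent\emph{Speedup.} As in \cite{DP26}, $T$ has an \emph{$f$-speedup} over $U$ if there are sentences $\varphi_n$, provable in both theories, such that the sizes $m_n$ of their shortest $T$-proofs tend to infinity and, for all large $n$, every $U$-proof of $\varphi_n$ has size at least $f(m_n)$. We call the speedup \emph{exactly $j$-fold exponential} if, for some $\varepsilon>0$ and $c$, there is an $\exp_j(x^\varepsilon)$-speedup, while every sentence with a $T$-proof of size $m$ has a $U$-proof of size at most $\exp_j(m^c)$.

\subsection{Automata for formulas}
Let $\mathcal L_{\BA}$ be the first-order language with equality, constants $0,1$, and binary function symbols $+,\band$. The \emph{weight} of an $\mathcal L_{\BA}$-formula is the number of occurrences of $+$ and $=$ in it. The weight is at most the size, and it is unchanged by negation and by conversion to prenex form.

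Automata are finite and nondeterministic. A word over $\{0,1\}^r$ encodes an $r$-tuple of natural numbers in binary, least significant digits first. An automaton \emph{recognizes} $R\subseteq\N^r$ if it accepts exactly the words, of all lengths, that encode tuples in $R$. We need the standard translation of formulas into automata \cite{Bue60,BHMV94}, with a count of states.

\begin{lemma}\label{lem:automata}
Let $j\ge1$. The relation defined by a $\Sigma_j$ or $\Pi_{j-1}$ formula of weight at most $s$ is recognized by an automaton with at most $\exp_j(s+1)$ states.
\end{lemma}
\begin{proof}
For a quantifier-free formula, evaluate all subterms digit by digit. The state stores a carry for each occurrence of $+$, a bit for each equation telling whether its sides have differed so far, and a bit telling whether we are at the first position. When the input ends, all remaining digits of the variables are zero, so the state determines the truth value. This gives $2^{s+1}$ states.

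For a block of existential quantifiers, erase the corresponding tracks, and declare a state final if a final state can be reached from it by reading zeros. The number of states does not change. For a negation, use the subset construction, which turns $N$ states into $2^N$. The lemma follows by induction on $j$.
\end{proof}

\section{Speedup in B\"uchi Arithmetic}\label{sec:lower}
\subsection{Definitions}\label{sec:defs}
We write $2x$ for $x+x$.
\begin{defi}
The theory $\BA^-$ has as axioms the universal closures of the following formulas:
\begin{enumerate}
\item the axioms of a cancellative commutative monoid for $+$ and $0$;
\item $x+1\ne0$, and $x\ne0\to\exists y\;x=y+1$;
\item $\exists z\,(x+z=y\vee y+z=x)$;
\item $\exists y\,(x=2y\vee x=2y+1)$;
\item $(2x+i)\band(2y+j)=2(x\band y)+ij$, for each of the four pairs $i,j\in\{0,1\}$.
\end{enumerate}
\end{defi}
Axioms (1)--(3) give the theory $\mathsf{PrA}^-$ of \cite{DP26}. Its models are the non-negative parts of discretely ordered Abelian groups.

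We use defined symbols for truncated subtraction $x\dm y$, for $\lfloor x/2\rfloor$, and for
\[x\setminus y:=x\dm(x\band y),\qquad x\oplus y:=(x\setminus y)+(y\setminus x).\]
A formula is \emph{open} if it is quantifier-free in the language with these four symbols added. The following formulas are open:
\begin{align*}
x<y&\ :\equiv\ y\dm x\ne0,\\
\Pow(u)&\ :\equiv\ u\ne0\wedge u\band(u\dm1)=0,\\
u\in x&\ :\equiv\ u\band x=u,\\
x\equiv y\pmod v&\ :\equiv\ x\band(v\dm1)=y\band(v\dm1).
\end{align*}
In $\N$, the formula $\Pow$ defines the powers of two. For such $u$ and $v$, the third formula says that $u$ occurs in the binary expansion of $x$, and the fourth has its usual meaning.

The four new functions have existential definitions that are provably total and single-valued in $\BA^-$. So an open formula can be written both as a $\Sigma_1$ and as a $\Pi_1$ formula of $\mathcal L_{\BA}$: name the value of each subterm by a new variable, and quantify these variables existentially or universally. The number of symbols grows linearly, if a variable counts as one symbol, and the equivalences have proofs of polynomial size. In the same way, the new symbols can be eliminated from proofs at polynomial cost.

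We now describe a counter that works on blocks of $D$ binary digits.

\begin{defi}
Let $D\ge2$ and $B=2^D$. For natural numbers $u,v,a,g$, the relation $\mathcal C_D(u,v,a,g)$ holds if $u$ and $v$ are powers of two and there are $r,y,c$ such that, modulo $v$,
\begin{equation}\label{eq:counter}
\begin{gathered}
r\equiv u+Br,\qquad y\equiv a+By,\qquad g\equiv(2c)\band(Br),\\
c+\big(y\band(Bg\dm g)\big)\equiv Bc+Br.
\end{gathered}
\end{equation}
\end{defi}

\begin{lemma}\label{lem:counter}
Let $u,v$ be powers of two and let $1\le e\le B/2$. Then $\mathcal C_D(u,v,eu,g)$ holds if and only if
\[g\equiv\sum_{i\ge0}uB^{B/2+1+ie}\pmod v.\]
\end{lemma}
\begin{proof}
All infinite sums here are finite modulo $v$. Suppose that $2^{i+1}$ divides $v$ and that $r,y,g,c$ are known modulo $2^i$. Then the congruences \eqref{eq:counter} determine $r$, $y$, $g$ and $c$, in this order, modulo $2^{i+1}$. Hence the solution is unique modulo $v$, and it suffices to exhibit it.

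Put $c_0=g_0=0$. Let $g_{h+1}=1$ if $c_h=B/2$, let $g_{h+1}=0$ otherwise, and put
\[c_{h+1}=c_h+1-eg_{h+1}.\]
Then $0\le c_h\le B/2$ for all $h$, and $g_h=1$ exactly when $h=B/2+1+ie$ for some $i\ge0$. Take
\[r=\sum_huB^h,\qquad y=er,\qquad g=\sum_hg_huB^h,\qquad c=\sum_hc_huB^h.\]
The first two congruences are clear. The third holds because the top binary digit of the $h$-th block of $c$ is $1$ exactly when $c_h=B/2$. The number $Bg-g$ consists of ones in the blocks with $g_h=1$ and of zeros elsewhere, so $y\band(Bg-g)=eg$. The last congruence therefore follows from $c_{h+1}+eg_{h+1}=c_h+1$.
\end{proof}

For $n\ge2$, define $D_0=n$ and $D_{j+1}=D_j(2^{D_j-1}+1)$. Since $D_{j+1}\ge2^{D_j}$, we have $2^{D_j}\ge\exp_{j+1}(n)$.

\begin{lemma}[On short definitions of counters]\label{lem:Cnt}
For $j\ge0$ and $n\ge2$, the relation $\mathcal C_{D_j}$ is defined in $\N$ by a $\Sigma_{j+1}$ formula $\Cnt_{j,n}(u,v,a,g)$ with $O(n+j)$ symbols, where a variable counts as one symbol.
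\end{lemma}
\begin{proof}
Replace $Br,By,Bg,Bc$ in \eqref{eq:counter} by new existentially quantified variables $r',y',g',c'$. The congruences, together with $\Pow(u)\wedge\Pow(v)$, become a fixed open formula. It remains to say that $x'=2^{D_j}x$ for each of the four pairs
\begin{equation}\label{eq:pairs}
(x,x')\in\{(r,r'),(y,y'),(g,g'),(c,c')\}.
\end{equation}
For $j=0$ we use four existentially quantified chains of $n$ doublings.

Suppose that $\Cnt_{j,n}$ has been constructed, and put
\[\mathit{Dist}(u,u')\ :\equiv\ \exists v\,\big(v=2u'\wedge\Cnt_{j,n}(u,v,u,u')\big).\]
Apply Lemma~\ref{lem:counter} with $e=1$. The $\Sigma_{j+1}$ formula $\mathit{Dist}$ says that $u$ is a power of two and that $u'$ is the first term of the sum in that lemma, that is, $u'=2^{D_{j+1}}u$. Therefore the $\Pi_{j+1}$ formula $\mathit{Mul}(x,x')$ given by
\[\forall u,u'\,\Big(\mathit{Dist}(u,u')\to(u\in x\leftrightarrow u'\in x')\wedge\big(u=1\to x'\equiv0\ (\mathrm{mod}\ u')\big)\Big)\]
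says that $x'=2^{D_{j+1}}x$. In $\Cnt_{j+1,n}$ we state that all $x,x'$ satisfying \eqref{eq:pairs} satisfy $\mathit{Mul}(x,x')$. The resulting formula is $\Sigma_{j+2}$. It contains one copy of $\Cnt_{j,n}$ and a bounded number of other symbols.
\end{proof}

\subsection{Theories}
\begin{defi}
The \emph{induction axiom} for an $\mathcal L_{\BA}$-formula $\phi(x,\vec a)$ is the universal closure of
\[\phi(0,\vec a)\wedge\forall x\,\big(\phi(x,\vec a)\to\phi(x+1,\vec a)\big)\to\forall x\,\phi(x,\vec a).\]
For $k\ge1$, the theory $\BA_k$ is $\BA^-$ with the induction axioms for all $\Sigma_k$ formulas. The theory $\BA$ is $\BA^-$ with all induction axioms.
\end{defi}
All these theories are true in $\N$. They are also complete, by Corollary~\ref{cor:complete}, whose proof does not use the results of the present section.

\begin{defi}
For $n\ge k\ge2$, let $\Theta_{k,n}(x,a)$ be the $\Sigma_k$ formula
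\[\exists v,g\,\big(x<v\wedge\Cnt_{k-1,n}(1,v,a,g)\big),\]
and let $\Ind_{k,n}$ be its induction axiom.
\end{defi}
By Lemma~\ref{lem:Cnt}, there is an absolute constant $C_0$ such that $\Theta_{k,n}$ has weight at most $C_0n$ and
\begin{equation}\label{eq:size}
n\le|\Ind_{k,n}|\le C_0n\log n.
\end{equation}

\subsection{Speedup}
We begin with a fact about finite graphs. Lexicographically extreme words in regular languages have been studied before (see, e.g., \cite{Sha94}). What we need is control of the prime factors of their periods.

\begin{lemma}\label{lem:graph}
Let $G$ be a finite directed graph with $N$ vertices, with parallel edges allowed, whose edges are labelled by letters of a linearly ordered alphabet. Put $L=(N!)^2$. There is a number $K$ with the following property. If $\beta_0\ldots\beta_{m-1}$ is the lexicographically greatest label of a path of length $m$ from a vertex $s$ to a vertex $t$, then $\beta_i=\beta_{i+L}$ whenever $K\le i<m-K$.
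\end{lemma}
\begin{proof}
Paths may repeat vertices. It suffices to find $K$ for a fixed $t$. Put $P=N!$, and let $V_j$ be the set of vertices from which $t$ can be reached in exactly $j$ steps. A path of length $j\ge N$ contains a cycle of length at most $N$. This length divides $P$, so by repeating the cycle we get $V_j\subseteq V_{j+P}$. Hence there is $j_0$ such that $V_j=V_{j+P}$ for all $j\ge j_0$. For $\rho\in\mathbb Z/P$, let $W_\rho$ be the common value of the $V_j$ with $j\ge j_0$ in the class $\rho$.

Let $H$ be the graph on the pairs $(v,\rho)$ with $v\in W_\rho$. Every edge $v\to v'$ of $G$ with $v\in W_\rho$ and $v'\in W_{\rho-1}$ gives an edge $(v,\rho)\to(v',\rho-1)$ with the same label. Every vertex $h$ of $H$ has an outgoing edge. By K\"onig's lemma, there is a greatest label $\lambda(h)$ of an infinite path starting at $h$, and its prefixes are the greatest labels of finite paths starting at $h$.

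Choose an edge $h\to f(h)$ that begins an infinite path labelled $\lambda(h)$. By maximality, $\lambda(h)$ is the label of this edge followed by $\lambda(f(h))$. So $\lambda(h)$ is the label of the path $h,f(h),f(f(h)),\ldots$. This path enters a simple cycle within $NP$ steps. The length of the cycle is a multiple of $P$ and at most $NP$. It is therefore $dP$ for some $d\le N$, and it divides $L$.

Now let $m\ge j_0$. The initial segments of length $m-j_0$ of the paths of length $m$ from $s$ to $t$ correspond exactly to the paths of length $m-j_0$ in $H$ starting at $(s,m\bmod P)$. Thus $\beta_0\ldots\beta_{m-j_0-1}$ is a prefix of $\lambda(s,m\bmod P)$, and $K=NP+j_0+L$ works.
\end{proof}

Fix a nonstandard ultrapower $\sN$ of $\N$. All relations and functions on $\N$ extend to $\sN$, and first-order statements about them transfer by {\L}o\'s's theorem. The word ``finite'' keeps its standard meaning. For $a,i\in\sN$, let $a(i)$ be the $i$-th binary digit of $a$.

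\begin{defi}
Let $q$ be a positive standard number. An element $a\in\sN$ is \emph{$q$-regular} if $a(i)=a(i+q)$ for all but finitely many $i\in\sN$. For a standard odd prime $p$, let $M_p$ be the set of elements that are $q$-regular for some $q$ not divisible by $p$.
\end{defi}
The set $M_p$ contains $\N$ and all powers of two of $\sN$. A $q$-regular element is also $q'$-regular for every positive standard multiple $q'$ of $q$. So finitely many elements of $M_p$ always have a common $q$ not divisible by $p$.

We order tuples $\vec b$ of a fixed length by comparing the columns of digits $\vec b(i)$ lexicographically, starting from the most significant column. For single numbers this is the usual order. An inequality such as $\vec b<2^\ell$ is understood componentwise.

\begin{lemma}\label{lem:greatest}
Let $R(\vec x,\vec y)$ be recognized by an automaton with fewer than $p$ states. Let $\vec a$ be a tuple from $M_p$, and let $\ell\in\sN$ satisfy $\vec a<2^\ell$. If $R(\vec a,\vec b)$ holds in $\sN$ for some $\vec b<2^\ell$, then the greatest such $\vec b$ is a tuple from $M_p$.
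\end{lemma}
\begin{proof}
Let $N<p$ be the number of states and put $L=(N!)^2$, so that $p\nmid L$. By transfer, the greatest $\vec b$ exists, and there is an internal accepting run on the word of length $\ell$ encoding $(\vec a,\vec b)$.

Choose $q$ with $p\nmid q$ such that all components of $\vec a$ are $q$-regular. Remove from $[0,\ell)$ the finitely many $i$ with $\vec a(i)\ne\vec a(i+q)$. What remains is a finite union of intervals. After removing finitely many further points, we may assume that each of them has length divisible by $q$.

Let $J$ be one of these intervals, divided into consecutive blocks of $q$ positions. The tuple $\vec a$ has the same content $\alpha$ on every block. Let $G$ be the graph on the states of the automaton with an edge from $s$ to $t$ labelled $\beta$ whenever the automaton can pass from $t$ to $s$ while reading the block $(\alpha,\beta)$. The edges are reversed so that paths start at the most significant end, and the labels are ordered as above. This is a standard finite graph.

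The restriction of $\vec b$ to $J$, read downwards, labels a path in $G$ between the two states that the run has at the ends of $J$. It is the greatest label of an internal path of this length between these states. Otherwise, replacing this part of the run would give a greater solution. By Lemma~\ref{lem:graph} and transfer, $\vec b(i)=\vec b(i+qL)$ for all $i\in J$ outside a fixed standard distance from the ends of $J$.

There are finitely many intervals, and $\vec b(i)=\vec0$ for $i\ge\ell$. So the components of $\vec b$ are $qL$-regular, and $p\nmid qL$.
\end{proof}

The graphs of $+$ and $\band$ are recognized by automata with at most two states. Hence $M_p$ is an $\mathcal L_{\BA}$-substructure of $\sN$.

\begin{lemma}\label{lem:model}
Let $l\ge1$ and $p>2\exp_l(s+1)$. Then:
\begin{enumerate}
\item every $\Sigma_l$ or $\Pi_l$ formula of weight at most $s$ has the same truth value in $M_p$ and in $\sN$ at all tuples from $M_p$;
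\item $M_p$ satisfies the induction axiom for every $\Sigma_l$ formula of weight at most $s$;
\item $M_p$ satisfies every true $\Sigma_{l+2}$ sentence of weight at most $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We treat $\Sigma_j$ and $\Pi_j$ formulas by induction on $j\le l$. The case $j=0$ holds because $M_p$ is a substructure. Consider $\exists\vec y\,\pi(\vec x,\vec y)$ with $\pi\in\Pi_{j-1}$. By the induction hypothesis, a witness in $M_p$ is a witness in $\sN$. Conversely, by Lemma~\ref{lem:automata}, $\pi$ has an automaton with at most $\exp_j(s+1)<p$ states. So if there is a witness in $\sN$, then Lemma~\ref{lem:greatest}, with $\ell$ large enough, gives one in $M_p$. The case of $\Pi_j$ follows by negation.

(2) Suppose that $\phi(0,\vec a)$ and $\neg\phi(c,\vec a)$ hold in $M_p$, and hence in $\sN$. The order relation has an automaton with two states. So the relation $\phi(y,\vec x)\wedge y\le z$ has an automaton with at most $2\exp_l(s+1)<p$ states. By Lemma~\ref{lem:greatest}, the greatest $b\le c$ satisfying $\phi(b,\vec a)$ in $\sN$ belongs to $M_p$. We have $b<c$, so $\phi(b+1,\vec a)$ is false in $\sN$. By (1), the induction step for $\phi$ fails at $b$ in $M_p$.

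(3) Write the sentence as $\exists\vec x\,\forall\vec y\,\sigma$ with $\sigma\in\Sigma_l$. Choose standard witnesses for $\vec x$, and apply transfer and (1) to $\sigma$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is an absolute constant $n_0$ such that the following holds whenever $1\le l<k\le n$ and $n\ge n_0$. Every proof of $\Ind_{k,n}$ from axioms of $\BA_l$ and true $\Sigma_{l+2}$ sentences uses an axiom of size greater than $\exp_{k-l}(n)-4$.
\end{lemma}
\begin{proof}
Choose $n_0\ge3$ so that $C_0n\le2^n-4$ for $n\ge n_0$. By Bertrand's postulate there is a prime $p$ with
\[\exp_k(n)/4<p\le\exp_k(n)/2.\]
For $1\le j<k$ put $s_j=\exp_{k-j}(n)-4$. By \eqref{eq:exp},
\[2\exp_j(s_j+1)\le\exp_k(n)/4<p,\]
so Lemma~\ref{lem:model} applies at level $j$ with the weight bound $s_j$.

First take $j=l$. The axioms of $\BA^-$ are true $\Pi_2$ sentences. It follows that $M_p$ satisfies every permitted axiom of size at most $s_l$. By soundness, it remains to show that $\Ind_{k,n}$ fails in $M_p$.

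We claim that $\Theta_{k,n}(x,p)$ defines $\N$ in $M_p$. Write $\Theta_{k,n}$ as $\exists v,g,\vec z\;\pi$ with $\pi\in\Pi_{k-1}$. The weight of $\pi$ is at most $C_0n\le s_{k-1}$. So, taking $j=k-1$, we see that $\pi$ has the same truth values in $M_p$ and in $\sN$. Put $D=D_{k-1}$ and $B=2^D$. Since $B\ge\exp_k(n)$, we have $p\le B/2$, and Lemma~\ref{lem:counter} applies with $u=1$ and $e=p$.

If $x$ is standard, then $\Theta_{k,n}(x,p)$ has standard witnesses, so it holds in $M_p$. Suppose that it holds in $M_p$ for a nonstandard $x$, with witnesses $v,g,\vec z$. Then $v$ is nonstandard and $\mathcal C_D(1,v,p,g)$ holds in $\sN$. By Lemma~\ref{lem:counter} and transfer, the standard positions where $g$ has the digit $1$ are exactly
\[D(B/2+1+ip),\qquad i\in\N.\]
If $g$ is $q$-regular, then $g(i)=g(i+q)$ for all sufficiently large standard $i$, and so $Dp$ divides $q$. This contradicts $g\in M_p$, and the claim follows.

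The set $\N$ contains $0$, is closed under successor, and is a proper subset of $M_p$. Thus $\Ind_{k,n}$ fails in $M_p$.
\end{proof}

\begin{thm}[Speedup]\label{thm:speedup}
There is a constant $C$ such that, for all $k>l\ge1$, the theory $\BA_k$ has an $\exp_{k-l}(x/(C\log x))$-speedup over $\BA_l$, witnessed by the sentences $\Ind_{k,n}$. The same holds over the extension of $\BA_l$ by all true $\Sigma_{l+2}$ sentences.
\end{thm}
\begin{proof}
The sentence $\Ind_{k,n}$ is an axiom of $\BA_k$, so its shortest proof there has size $m_n=|\Ind_{k,n}|$. It is provable in $\BA_l$ by completeness. Put $C=2C_0$. By \eqref{eq:size}, $m_n\to\infty$ and $m_n/(C\log m_n)\le n/2$. For large $n$, the bound of Lemma~\ref{lem:lower} exceeds $\exp_{k-l}(n/2)$.
\end{proof}

\begin{thm}\label{thm:full}
Let $U$ be one of the theories $\BA_l$, or any axiomatization of $\mathrm{Th}(\N;0,1,+,\band)$ by $\Sigma_d$ sentences for a fixed $d$. Then $\BA$ has an $\exp^*(x/(C\log x))$-speedup over $U$.
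\end{thm}
\begin{proof}
Choose $l$ so that all axioms of $U$ are among those permitted in Lemma~\ref{lem:lower}. Repeat the preceding proof with the sentences $\Ind_{n,n}$. For large $n$ we have $\exp_{n-l}(n)-4\ge\exp^*(n/2)$.
\end{proof}

\section{Upper Bounds for Proofs in \texorpdfstring{$\BA_l$}{BA-l}}\label{sec:upper}
In this section we remove one block of quantifiers from an induction formula at the cost of one exponential. We first derive the elementary properties of binary digits from the recursion equations. Then we formalize the subset construction.

The letters $u,v,w$ now range over elements satisfying $\Pow$, which we call \emph{powers}. We write $x[u]$ for the truth value of $u\in x$, identified with $0$ or $1$, and $\vec x[u]$ for a tuple of such values. Conditions on finitely many of these values are understood as propositional formulas.

\begin{lemma}\label{lem:basic}
The theory $\BA_1$ proves the following statements:
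\begin{enumerate}
\item the powers are exactly $1$ and the doubles of powers, and $u<v\to2u\le v$;
\item $x<u\to u\notin x$, \ $u\in1\leftrightarrow u=1$, and $u\in\lfloor x/2\rfloor\leftrightarrow2u\in x$;
\item $u\in w\dm1\leftrightarrow u<w$;
\item $u\in x\band y\leftrightarrow u\in x\wedge u\in y$, and $u\in x\setminus y\leftrightarrow u\in x\wedge u\notin y$;
\item $x<w\to(u\in x+w\leftrightarrow u\in x\vee u=w)$;
\item $x\ne0\to\exists v\;v\le x<2v$;
\item $\forall u\,(u\in x\leftrightarrow u\in y)\to x=y$;
\item $x+y=z\leftrightarrow\exists d\,\big(1\notin d\wedge\forall u\;x[u]+y[u]+d[u]=z[u]+2\,d[2u]\big)$.
\end{enumerate}
Moreover, for every $\Sigma_1$ formula $\chi$, the principle of \emph{induction on powers}
\[\chi(1)\wedge\forall v\,\big(\chi(v)\to\chi(2v)\big)\to\forall v\,\chi(v)\]
has a $\BA_1$-proof of size polynomial in $|\chi|$.
\end{lemma}
\begin{proof}
As usual, induction for a $\Pi_1$ formula $\psi(x)$ follows from induction for $\neg\psi(a\dm x)$. For open $\theta$, apply it to $\forall\vec x\,(x_1+\dots+x_r<z\to\theta(\vec x))$. This shows that we may prove $\theta$ by \emph{descent}, that is, by passing from any counterexample to one with a smaller sum.

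The equation $0\band0=2(0\band0)$ gives $0\band0=0$. By descent, halving the variables, we obtain
\[x\band x=x,\qquad x\band y\le x,\qquad x\band y\le y.\]
These facts and the recursion equations give, for $i,j\in\{0,1\}$,
\begin{gather*}
\Pow(2x+1)\leftrightarrow x=0,\qquad\Pow(2x)\leftrightarrow\Pow(x),\\
1\in2x+i\leftrightarrow i=1,\qquad2u\in2x+i\leftrightarrow u\in x,\\
(2x+i)\setminus(2y+j)=2(x\setminus y)+i(1-j).
\end{gather*}
The first part of (1) and all of (2) follow. The second part of (1) and statements (3)--(5) are proved by descent. If one of the powers involved is $1$, they follow directly from (2) and the displayed rules. Otherwise those rules reduce them to the same statements with all variables halved.

Assume the hypotheses of induction on powers for $\chi$. Ordinary $\Sigma_1$ induction on $x$ proves
\[\exists v\,\big(v\le x+1<2v\wedge\chi(v)\big):\]
in the step we keep $v$ if $x+2<2v$, and double it if $x+2=2v$. When $x+1$ is a power, (1) forces $v=x+1$. This proves induction on powers. For a trivial $\chi$, the displayed formula gives (6).

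By (5) and (6), every non-zero $x$ has some $v\in x$. If $x$ and $y$ have the same digits, then (4) therefore gives $x\setminus y=y\setminus x=0$. Thus $x\le x\band y\le y$, and similarly $y\le x$. This proves (7).

For the forward direction of (8), we show the following by descent. If $e\le1$, $z=x+y+e$ and $d=(x\oplus y)\oplus z$, then $d[1]=e$ and the equation in (8) holds at $u$. Write $x=2x'+i$, $y=2y'+j$ and $i+j+e=2e'+h$, where $i,j,e',h\in\{0,1\}$. Put $z'=x'+y'+e'$ and $d'=(x'\oplus y')\oplus z'$. Then $z=2z'+h$ and $d=2d'+e$. So $d[1]=e$, and by the same computation $d[2]=d'[1]=e'$. This gives the equation at $u=1$. The equation at $u=2u'$ is the one for $x',y',e'$ at $u'$.

Conversely, suppose that $z$ and $d$ satisfy the right-hand side of (8). By induction on powers, $d$ has the same digits as the witness just constructed for $x+y$. Hence $z$ and $x+y$ have the same digits, and (7) applies.
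\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ be a propositional formula. For a power $w$, the formula
\[\forall u<w\;F(\vec x[u],\vec x[2u])\]
is equivalent to an open formula, with a $\BA_1$-proof of size polynomial in its own size.
\end{lemma}
\begin{proof}
Write $F$ with $\wedge$ and $\neg$, and assign a term $t_G$ to each subformula $G$. To $x_i[u]$ and $x_i[2u]$ assign $x_i\band(w\dm1)$ and $\lfloor x_i/2\rfloor\band(w\dm1)$. Put $t_{G\wedge H}=t_G\band t_H$ and $t_{\neg G}=(w\dm1)\setminus t_G$. Using Lemma~\ref{lem:basic}(2)--(4), we prove successively for all $G$ that
\[u\in t_G\leftrightarrow u<w\wedge G(\vec x[u],\vec x[2u]).\]
By Lemma~\ref{lem:basic}(3) and (7), the required open formula is $t_F=w\dm1$.
\end{proof}

An existential formula of size $m$ describes an automaton with $2^{O(m)}$ states. The subset automaton has doubly exponentially many states, so we cannot afford to list them. Instead we use one variable for each state of the original automaton, and we never distinguish cases according to a set of states.

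\begin{thm}[Complementation]\label{thm:complement}
For every $\Sigma_1$ formula $\phi(\vec x)$ of size $m$ there is a $\Sigma_1$ formula $\phi^*(\vec x)$ such that $\forall\vec x\,(\phi^*\leftrightarrow\neg\phi)$ has a $\BA_1$-proof of size $2^{O(m)}$.
\end{thm}
\begin{proof}
\emph{Normal form.} Move negations to the atoms, and replace $t\ne t'$ by $\exists z\,(t+z+1=t'\vee t'+z+1=t)$. Name all subterms by existentially quantified variables. Write $a=0$ as $a+a=a$, and $a=b$ as $a\band a=b$. Then pass to disjunctive normal form. With a proof of size $2^{O(m)}$, this turns $\phi$ into a disjunction of $2^{O(m)}$ formulas. Each of them is an existentially quantified conjunction of $O(m)$ equations of the forms
\[a=1,\qquad a\band b=c,\qquad a+b=c,\]
where $a,b,c$ are variables. It suffices to complement each disjunct and take the conjunction of the results. So we assume that $\phi$ is one such disjunct.

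By Lemma~\ref{lem:basic}, $a=1$ is equivalent to $1\in a\wedge\forall u\;2u\notin a$, and $a\band b=c$ is equivalent to $\forall u\,(c[u]\leftrightarrow a[u]\wedge b[u])$. We express $a+b=c$ by Lemma~\ref{lem:basic}(8). Hence we may assume that $\phi$ is
\begin{equation}\label{eq:normal}
\exists\vec y\,\Big(I(\vec x[1],\vec y[1])\wedge\forall u\;F(\vec x[u],\vec y[u],\vec x[2u],\vec y[2u])\Big).
\end{equation}
Here $\vec y$ has length $r=O(m)$, the formulas $I$ and $F$ are propositional and of size polynomial in $m$, and $F$ is true when all its arguments are zero.

\smallskip\emph{The complement.} Put $S=\{0,1\}^r$ and $N=2^r$. Let $E$ be the set of all $s\in S$ for which there is a sequence $s=s_0,s_1,\dots,s_j=\vec0$ with $F(\vec0,s_i,\vec0,s_{i+1})$ true for all $i<j$. We can always take $j<N$. The set $E$ is computed outside the theory. We have $\vec0\in E$, and
\begin{equation}\label{eq:E}
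\text{if $s\notin E$ and $F(\vec0,s,\vec0,t)$ is true, then $t\notin E$.}
\end{equation}
For a tuple of variables $\vec z=(z_s)_{s\in S}$, let $\Inv(\vec z,v)$ be the conjunction of
\begin{gather*}
\bigwedge_{s\in S}\big(I(\vec x[1],s)\to1\in z_s\big),\\
\forall u<v\bigwedge_{s,t\in S}\big(u\in z_s\wedge F(\vec x[u],s,\vec x[2u],t)\to2u\in z_t\big).
\end{gather*}
For $s\in S$, let $\Run_s(\vec y,v)$ be the conjunction of
\begin{gather*}
\vec y<2v,\qquad\vec y[v]=s,\qquad I(\vec x[1],\vec y[1]),\\
\forall u<v\;F(\vec x[u],\vec y[u],\vec x[2u],\vec y[2u]).
\end{gather*}
By Lemma~\ref{lem:local}, we may treat both formulas as open. Define
\[\phi^*(\vec x)\ :\equiv\ \exists w\,\exists\vec z\,\Big(\vec x<w\wedge\Inv(\vec z,w)\wedge\bigwedge_{s\in E}w\notin z_s\Big).\]
We now argue in $\BA_1$.

\smallskip\emph{The formulas $\phi$ and $\phi^*$ do not both hold.} Suppose that $\vec y$ witnesses \eqref{eq:normal} and that $w,\vec z$ witness $\phi^*$. We prove the open formula
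\[\Big(u\le w\to\bigvee_{s\in S}(\vec y[u]=s\wedge u\in z_s)\Big)\wedge\Big(w\le u\to\bigvee_{s\in S\setminus E}\vec y[u]=s\Big)\]
by induction on powers. The first conjunct holds at $1$ by the first clause of $\Inv$, and it is preserved by the second clause. At $u=w$ it implies the second conjunct, by the last clause of $\phi^*$. Doubling cannot jump over $w$, by Lemma~\ref{lem:basic}(1). For $u\ge w$ we have $\vec x[u]=\vec x[2u]=\vec0$, so the second conjunct is preserved by \eqref{eq:E}.

By Lemma~\ref{lem:basic}(6), there is a power $u$ greater than $w$ and all components of $\vec y$. Then $\vec y[u]=\vec0\in E$, a contradiction.

\smallskip\emph{One of $\phi$ and $\phi^*$ holds.} For all $s,t\in S$ we have
\begin{equation}\label{eq:extend}
\Run_s(\vec y,v)\wedge F(\vec x[v],s,\vec x[2v],t)\to\exists\vec y\,'\;\Run_t(\vec y\,',2v).
\end{equation}
Indeed, add $2v$ to those components of $\vec y$ where $t$ has a $1$. By Lemma~\ref{lem:basic}(2) and (5), this makes the column of digits at $2v$ equal to $t$ and changes no other digit.

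We apply induction on powers to
\[\chi(v)\ :\equiv\ \exists\vec z\,\Big(\vec z<2v\wedge\Inv(\vec z,v)\wedge\bigwedge_{s\in S}\big(v\in z_s\to\exists\vec y\;\Run_s(\vec y,v)\big)\Big).\]
This is a $\Sigma_1$ formula, with a separate tuple $\vec y$ for each $s$ in its prenex form. For $v=1$, let $z_s$ be $1$ if $I(\vec x[1],s)$ holds and $0$ otherwise, and use $s$ itself as the corresponding $\vec y$.

Suppose that $\vec z$ witnesses $\chi(v)$. Consider each $t\in S$ separately. If there is $s$ with $v\in z_s$ and $F(\vec x[v],s,\vec x[2v],t)$, put $z'_t=z_t+2v$. In this case \eqref{eq:extend} gives $\exists\vec y\;\Run_t(\vec y,2v)$. Otherwise put $z'_t=z_t$, so that $2v\notin z'_t$. In both cases $z'_t<4v$, the digits of $z'_t$ below $2v$ are those of $z_t$, and
\begin{gather*}
\bigwedge_{s\in S}\big(v\in z_s\wedge F(\vec x[v],s,\vec x[2v],t)\to2v\in z'_t\big),\\
2v\in z'_t\to\exists\vec y\;\Run_t(\vec y,2v).
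\end{gather*}
We record the existence of a $z'_t$ with these properties and close the case distinction before turning to the next $t$. The $N$ statements so obtained together give $\chi(2v)$.

Now choose a power $w>\vec x$ and a witness $\vec z$ for $\chi(w)$. If $w\notin z_s$ for all $s\in E$, then $\phi^*$ holds. Otherwise $\Run_s(\vec y,w)$ holds for some $s\in E$ and some $\vec y$. The digits of $\vec x$ vanish from $w$ on. So fewer than $N$ applications of \eqref{eq:extend}, along a sequence witnessing $s\in E$, give a power $w'\ge w$ and a tuple $\vec y\,'$ with $\Run_{\vec0}(\vec y\,',w')$. For $u\ge w'$ all arguments of $F$ are zero, and so $F$ holds there too. Thus $\vec y\,'$ witnesses \eqref{eq:normal}.

\smallskip\emph{Size counting.} The two derivations use two instances of induction on powers, the fixed sentences of Lemma~\ref{lem:basic}, the equivalences of Lemma~\ref{lem:local}, and case distinctions indexed by one or two elements of $S$. The number of lines and the size of each line are polynomial in $m+N$. The total size is therefore $2^{O(m)}$. It remains so after we eliminate the defined symbols and sum over the disjuncts.
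\end{proof}

\begin{lemma}\label{lem:step}
Let $k\ge1$. Every $\Sigma_{k+1}$ formula of size $m$ is equivalent to a $\Sigma_k$ formula by a $\BA_1$-proof of size $2^{O(m)}$. The implied constant does not depend on $k$.
\end{lemma}
\begin{proof}
Consider the subformula that begins with the last block of quantifiers. If it is a $\Sigma_1$ formula $\sigma$, replace it by the $\Pi_1$ form of $\neg\sigma^*$. If it is $\Pi_1$, write it as $\neg\sigma$ with $\sigma\in\Sigma_1$ and replace it by $\sigma^*$. In either case the last two blocks merge. The bound follows from Theorem~\ref{thm:complement}.
\end{proof}

\begin{corollary}\label{cor:complete}
Each of the theories $\BA_1,\BA_2,\dots$ and $\BA$ axiomatizes $\mathrm{Th}(\N;0,1,+,\band)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:step}, every true sentence is equivalent in $\BA_1$ to a $\Sigma_1$ sentence, which is true by soundness. The theory $\BA^-$ computes $+$ and $\band$ on numerals and distinguishes different numerals. So it proves every true $\Sigma_1$ sentence.
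\end{proof}

\begin{thm}[Upper bound on the speedup]\label{thm:upper}
There is a constant $C$ such that, for all $k>l\ge1$, every sentence with a $\BA_k$-proof of size $m$ has a $\BA_l$-proof of size at most $\exp_{k-l}(Cm)$. Every sentence with a $\BA$-proof of size $m$ has a $\BA_1$-proof of size at most $\exp^*(Cm)$.
\end{thm}
\begin{proof}
Consider a $\BA_{j+1}$-proof of size $m$, where $j\ge1$. For each induction axiom in it, Lemma~\ref{lem:step} gives a $\Sigma_j$ formula provably equivalent to the induction formula. We derive the axiom from this equivalence and from induction for the new formula. There are at most $m$ axioms to replace. So we obtain a $\BA_j$-proof of size at most $g(m)=2^{cm}$, where $c$ is an absolute positive integer.

Put $h(y)=2cy$. For $y\ge1$ we have $h(g(y))=2c\cdot2^{cy}\le2^{h(y)}$. Hence the $i$-th iterate of $g$ satisfies
\[g^{(i)}(m)\le h(g^{(i)}(m))\le\exp_i(2cm).\]
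Taking $i=k-l$ proves the first statement.

For the second, put the induction formulas in prenex form. This gives a $\BA_m$-proof of size polynomial in $m$. By the first statement there is a $\BA_1$-proof of size $\exp_{m-1}(m^{O(1)})$, which is at most $\exp^*(Cm)$ for a suitable $C$.
\end{proof}

Theorems~\ref{thm:speedup} and~\ref{thm:upper} together give the announced result.

\begin{corollary}\label{cor:exact}
For all $k>l\ge1$, the speedup of $\BA_k$ over $\BA_l$ is exactly $(k-l)$-fold exponential.
\end{corollary}

\begin{remark}
The result does not depend on the decidability of the theories. Add relation symbols for addition and multiplication of the exponents of powers of two. Add to each $\BA_k$ the same set of true arithmetical sentences, for example the axioms of $\mathsf{PA}$, read as statements about these exponents. Leave the induction schema of $\BA_k$ in the language $\mathcal L_{\BA}$. The upper bound is unchanged, since it replaces induction axioms one at a time. The lower bound is unchanged, since $M_p$ contains $2^i$ for every $i\in\sN$ and so satisfies the new axioms. Thus Corollary~\ref{cor:exact} also holds for these extensions.
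\end{remark}

\section{Open problems}
The following questions are not settled by our arguments.
\begin{enumerate}
\item \emph{Finitely axiomatized theories.} Our lower bounds, like those of \cite{DP26}, force a proof to contain a long axiom. They say nothing about pairs of finitely axiomatized theories, such as the subsystems of second-order arithmetic compared in \cite{KWY}. Is there a natural conservative pair of this kind whose speedup is superpolynomial but elementary?
\item \emph{Other signatures and structures.} The classes $\Sigma_k$ depend on the signature. What are the exact rates for B\"uchi arithmetic with the function $V_2$, which gives the largest power of two dividing a number, in place of $\band$? The same can be asked about the comprehension hierarchy in the monadic theory of successor with infinite sets.
\end{enumerate}

\section{AI use disclosure}
This paper, including its proofs, was written by an AI system.

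\end{document}
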